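\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cov}{\mathbf{cov}}
\newcommand{\unif}{\mathbf{unif}}
\newcommand{\cof}{\mathbf{cof}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\rest}{{\restriction}}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Su}{\mathcal S}
\newcommand{\V}{\mathbf V}

\begin{document}
\title{Three obstructions to measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a definable $\sigma$-ideal is the common null ideal of a
family of measures. For a class of ideals that includes all those generated by
Borel hereditary families of closed sets, this happens exactly when the quotient
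forcing adds no unbounded real, does not make the old reals null, and adds no
sequence that escapes every old summation method. Consequently, for such an ideal
of closed sets, either the covering number is at least that of the closed measure
zero sets, or some positive set is covered by
$\max\{\mathfrak d,\unif(\N),\mathfrak r\}$ small sets. A forcing built from the
free group shows that the third condition cannot be omitted.
\end{abstract}

\section{Introduction}

Write $\M$ and $\N$ for the meager and null ideals on $2^\omega$, and $\E$ for
the $\sigma$-ideal generated by the closed null sets. Bartoszy\'nski and Shelah
\cite{BS} located the invariants of $\E$ in Cicho\'n's diagram. In particular,
$$\max\{\cov(\M),\cov(\N)\}\leq\cov(\E)\leq\max\{\mathfrak d,\cov(\N)\}.$$
If $\I$ is any ideal generated by closed sets and some measure vanishes on $\I$,
then $\cov(\E)\leq\cov(\I)$. No measure vanishes on $\M$, and here Rothberger's
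inequality $\cov(\M)\leq\unif(\N)$ gives an upper bound instead. We ask what can
prevent the existence of a measure in general, and whether it always yields such
a bound.

By an \emph{ideal} we mean a proper $\sigma$-ideal on a Polish space $X$ which
has a Borel base and contains all points. A \emph{positive} set is a Borel set
outside the ideal. The positive sets, ordered by inclusion, form the forcing
$P_\I$. Stronger conditions are smaller. A \emph{measure} is a Borel probability
measure, and $\lambda$ is the usual measure on $2^\omega$. For
$R\subseteq X\times Y$ put $R_x=\{y:(x,y)\in R\}$ and $R^y=\{x:(x,y)\in R\}$.
For positive $B$, let $\cov(\I\rest B)$ be the least number of members of $\I$
covering $B$, and $\unif(\I\rest B)$ the least size of a subset of $B$ not in
$\I$. The cardinals $\mathfrak b,\mathfrak d,\mathfrak r,\mathfrak s$ are as in
\cite{BJ}.

An \emph{averaging matrix} is a sequence $w=\langle w_k:k\in\omega\rangle$ of
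finitely supported rational probability vectors on $\omega$ such that
$\min\mathrm{supp}(w_k)\to\infty$. For a bounded sequence $z$ let
$(wz)(k)=\sum_n w_k(n)z(n)$. We say that $w$ \emph{sums} $z$ if $wz$ converges.
Let $S_w=\{z\in2^\omega:w\text{ sums }z\}$. These sets are meager, and they
generate an ideal $\Su$. Matrices which select a subsequence show that
$$\cov(\Su)\leq\mathfrak r\quad\text{and}\quad\unif(\Su)\geq\mathfrak s.$$

\begin{definition}
A positive set $B$ has
\begin{enumerate}
\item type {\rm(D)} if there is a Borel $f:B\to\omega^\omega$ such that
$\{x:f(x)\leq g\}\in\I$ for every $g\in\omega^\omega$,
\item type {\rm(N)} if there is a Borel $R\subseteq B\times2^\omega$ such that
$\lambda(R_x)>0$ for all $x\in B$ and $R^y\in\I$ for all $y$,
\item type {\rm(S)} if there is a Borel $f:B\to2^\omega$ such that
$f^{-1}(S_w)\in\I$ for every averaging matrix $w$.
\end{enumerate}
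\end{definition}

\begin{definition}
An ideal $\I$ is tame if the positive compact sets form an analytic subset of
the hyperspace, and $P_\I$ is proper in $\V$ and in every extension of $\V$ by a
$\sigma$-closed forcing.
\end{definition}

The first clause holds for every ideal that is $\mathbf\Pi^1_1$ on
$\mathbf\Sigma^1_1$. The second holds for ccc ideals and for ideals generated by
closed sets. Our main result, proved in section 3, is the following.

\begin{theorem}\label{main}
For a tame ideal $\I$ the following are equivalent.
\begin{enumerate}
\item Whenever $B$ is positive, $Y$ is Polish and $R\subseteq X\times Y$ is a
Borel set with all $R^y$ in $\I$, there is a measure on $B$ vanishing on every
$R^y$.
\item No positive set has type {\rm(D)}, {\rm(N)} or {\rm(S)}.
\item $P_\I$ is $\omega^\omega$-bounding, forces $2^\omega\cap\V\notin\N$, and
forces that every element of $2^\omega$ is summed by an averaging matrix from
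$\V$.
\end{enumerate}
\end{theorem}

If $\I$ is generated by the sections of one Borel set, then (1) says that $\I$ is
\emph{polar}: a Borel set is in $\I$ exactly when it is null for every measure
vanishing on $\I$.

In section 4 we derive the dichotomy for covering numbers. We also show that the
three properties in (3) imply the preservation of every Borel cover that random
forcing preserves. In section 5 we prove that $\cov(\Su)<\cov(\N)$ and
$\cof(\N)<\cov(\Su)$ are both consistent.

The closest earlier results concern submeasures and ccc ideals. Christensen
\cite{C} used the minimax theorem to relate pathological submeasures to the
failure of Fubini's theorem, which is our type (N). Farah and Zapletal \cite{FZ}
applied this to definable ccc forcing. Polar ideals and their preservation
properties are studied in \cite{Z} and \cite{LZ}. The new implication in
\ref{main} is $(2)\Rightarrow(1)$. The form of the statement follows Zapletal's
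characterization of definable forcings preserving P-points \cite{Z1}. Cardinals
of matrix summability were introduced by Vojt\'a\v s, see \cite{MS}. The idea of
iterating limits of convex combinations comes from Mokobodzki's medial limits
\cite{Me}. We combine it with the usual proof search for infinitary logic.

We will use the following known facts.

\begin{theorem}[Zapletal {\cite[Chapter 2 and Section 4.1]{Z}}]\label{zap}
\
\begin{enumerate}
\item $P_\I$ adds a point $\dot x$ such that a Borel set from $\V$ belongs to the
generic filter exactly when it contains $\dot x$.
\item If $P_\I$ is proper and $\dot z$ names a point of a Polish space, then for
densely many $B$ there is a Borel function $f$ with $B\Vdash\dot z=f(\dot x)$.
\item If $\I$ is generated by closed sets, then $P_\I$ is proper.
\end{enumerate}
\end{theorem}

\begin{theorem}[Boundedness, {\cite[Section 31]{K}}]\label{bound}
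The ranks of the members of an analytic family of well-founded trees on a
countable set are bounded below $\omega_1$.
\end{theorem}

\section{Combinatorics}

This section involves no ideal and no forcing. Fix a nonempty closed set
$X\subseteq2^\omega$ and a continuous map $y\mapsto K_y$ from $\omega^\omega$ to
the space of nonempty closed subsets of $X$. Assume that
\begin{equation}
\text{for every measure $\mu$ on $X$ there is $y$ with }\mu(K_y)>\tfrac23.
\tag{$*$}
\end{equation}
A minimax theorem would give a random $y$ such that each point of $X$ lies in
$K_y$ with probability at least $\frac12$. This can fail, since $\omega^\omega$
is not compact. We will show that the search for such a random $y$ has
arbitrarily high rank on sets where certain averages converge uniformly.

For $s\in\omega^n$ let
$$V_s=\{x\in X:[x\rest n]\cap K_y=\emptyset\text{ for all }y\supseteq s\}.$$
These sets are clopen in $X$, and $V_s\subseteq V_t$ for $s\subseteq t$. By
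continuity,
$$X\setminus K_y=\bigcup_n V_{y\rest n}.$$
For nonempty $C\subseteq X$ define a tree $T(C)$. Its $n$-th level consists of
the finitely supported rational probability vectors $\rho$ on $\omega^n$ such
that
$$\sum_s\rho(s)1_{V_s}(x)<\tfrac12\quad\text{for all }x\in C.$$
The predecessor of $\rho$ is its marginal on $\omega^{n-1}$. Let $\rk(C)$ be the
rank of the root, with $\rk(C)=\infty$ if the tree is ill-founded. Since the
$V_s$ are clopen, $T(C)=T(\overline C)$, and $C\mapsto T(C)$ is a Borel map on
the nonempty closed sets.

\begin{lemma}\label{branch}
If $\rk(C)=\infty$, there is a measure $\nu$ on $\omega^\omega$ such that
$\nu\{y:x\in K_y\}\geq\frac12$ for every $x\in C$.
\end{lemma}

\begin{proof}
An infinite branch of $T(C)$ is the sequence of marginals of a measure $\nu$.
For $x\in C$ the sets $\{y:x\in V_{y\rest n}\}$ increase to $\{y:x\notin K_y\}$,
and each has measure below $\frac12$.
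\end{proof}

To estimate the rank we use closed convex cones in
$\mathbb R\times\ell^\infty(C)$. For $s\in\omega^{<\omega}$, $j\in\omega$ and
countable ordinals, define recursively
\begin{align*}
D(s,0)&=\{(a,F):a\geq0\text{ and }F\geq a\cdot1_{V_s}\text{ on }C\},\\
D(s,\beta,j)&=\text{the closed convex cone generated by }
   \bigcup_{m\geq j}D(s^\frown m,\beta),\\
D(s,\alpha)&=\bigcap_{\beta<\alpha}D(s,\beta,0)\qquad(\alpha>0).
\end{align*}
As $V_s\subseteq V_{s^\frown m}$, we have $D(s,0,0)\subseteq D(s,0)$. It follows
that $D(s,\alpha)$ decreases with $\alpha$, and hence that $D(s,\beta,j)$
decreases with $\beta$. In all these cones $a\geq0$ and $F\geq0$.

\begin{lemma}\label{cones}
If $(1,F)\in D(\emptyset,\alpha)$ and $\sup F<\frac12$, then $\rk(C)\geq\alpha$.
\end{lemma}

\begin{proof}
We prove a more general statement by induction on $\alpha$. Let $\rho$ be a
finitely supported rational probability vector on $\omega^n$. Suppose that
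$(\rho(s),F_s)\in D(s,\alpha)$ for $s\in\mathrm{supp}(\rho)$, and that
$\sup\sum_sF_s<\frac12$. Then $\rho$ is a node of $T(C)$ of rank at least
$\alpha$.

It is a node because $F_s\geq\rho(s)1_{V_s}$. Let $\beta<\alpha$. Approximate
each $(\rho(s),F_s)$ by a finite sum
$$\sum_m(a_{s,m},F_{s,m}),\qquad(a_{s,m},F_{s,m})\in D(s^\frown m,\beta).$$
Discard the terms with $a_{s,m}=0$, which only decreases $\sum_mF_{s,m}$.
Multiply the other terms by positive factors close to $1$, so that the $a_{s,m}$
become rational and $\sum_ma_{s,m}=\rho(s)$. The functions are nonnegative, so
for a good enough approximation we still have $\sup\sum_{s,m}F_{s,m}<\frac12$.
By the induction hypothesis, $\rho'(s^\frown m)=a_{s,m}$ defines a successor of
$\rho$ of rank at least $\beta$.
\end{proof}

Now fix $\alpha<\omega_1$. For each $0<\beta\leq\alpha$ choose a nondecreasing
sequence of ordinals $\beta[n]<\beta$ such that every $\gamma<\beta$ is at most
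some $\beta[n]$. Thus
$$D(s,\beta)=\bigcap_nD(s,\beta[n],0),$$
and this intersection is decreasing.

A \emph{label} is a pair $(s,\beta)$ or a triple $(s,\beta,j)$ with
$\beta\leq\alpha$. A finite list of labels is \emph{terminal} if no measure
$\mu$ on $X$ satisfies $\mu(V_s)\geq\frac13$ for all labels of the form $(s,0)$
on the list.

We define a countable tree $A_\alpha$ whose nodes carry lists. The root carries
the single label $(\emptyset,\alpha)$. A node with a terminal list has no
successors. At any other node $\tau$, remove the first label $e$ and replace it,
at the \emph{end} of the list, as follows.
\begin{enumerate}
\item[(i)] If $e=(s,0)$, append $e$ again. This gives one successor.
\item[(ii)] If $e=(s,\beta,j)$, append $(s^\frown j,\beta)$ and $(s,\beta,j+1)$.
This gives one successor.
\item[(iii)] If $e=(s,\beta)$ with $\beta>0$, there is a successor $\tau_n$ for
each $n\in\omega$, obtained by appending $(s,\beta[n],0)$.
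\end{enumerate}

\begin{lemma}\label{wf}
The tree $A_\alpha$ is well-founded.
\end{lemma}

\begin{proof}
Suppose that it has an infinite branch. Labels of the form $(s,0)$ never
disappear, and no list on the branch is terminal. The space of measures on $X$ is
compact and the $V_s$ are clopen. Hence there is one measure $\mu$ with
$\mu(V_s)\geq\frac13$ for every label $(s,0)$ occurring on the branch. By $(*)$
pick $y$ with $\mu(K_y)>\frac23$.

Every label on the branch eventually reaches the front of the list. If
$(y\rest k,\beta)$ occurs and $\beta>0$, then $(y\rest k,\gamma,0)$ occurs for
some $\gamma<\beta$. Repeated use of (ii) shows that $(y\rest(k+1),\gamma)$
occurs too. Starting from $(\emptyset,\alpha)$, we therefore reach a label
$(y\rest k,0)$. Then $\mu(V_{y\rest k})\geq\frac13$, although $V_{y\rest k}$ is
disjoint from $K_y$. This is a contradiction.
\end{proof}

Let $w$ be an averaging matrix. By recursion on $A_\alpha$ we define partial
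functions $c^w_\tau$ on $X$. The value $c^w_\tau(x)$ is a finite vector which
attaches a pair of numbers $(a_i,F_i(x))$ to each position $i$ on the list of
$\tau$.

Suppose that the list is terminal. Apply von Neumann's minimax theorem to the
finite algebra generated by the sets $V_s$ with $(s,0)$ on the list. We get
weights $a_i\geq0$ on the positions carrying such labels $(s_i,0)$, with
$$\sum_ia_i=1\quad\text{and}\quad\sum_ia_i1_{V_{s_i}}\leq\tfrac13\text{ on }X.$$
Fix these weights independently of $w$. Attach $(a_i,a_i1_{V_{s_i}}(x))$ to these
positions and $(0,0)$ to the others.

A vector for a successor of $\tau$ induces a vector for $\tau$. The removed label
$e$ receives the sum of the pairs attached to the labels that replaced it, and
the other labels keep their pairs. In cases (i) and (ii) let $c^w_\tau(x)$ be the
induced vector. In case (iii) let $c^{w,n}_\tau(x)$ be the vector induced by
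$c^w_{\tau_n}(x)$, and put
\begin{equation}
c^w_\tau(x)=\lim_k\sum_nw_k(n)\,c^{w,n}_\tau(x),\tag{$**$}
\end{equation}
provided that all the $c^w_{\tau_n}(x)$ are defined and the limit exists.

By induction, $c^w_\tau$ is a Borel function with Borel domain. On that domain
the $a_i$ are nonnegative, independent of $x$, and have sum $1$. The $F_i(x)$ are
nonnegative and have sum at most $\frac13$.

Let $Z_w$ be the domain of the function at the root. For $x\in Z_w$ all the
limits $(**)$ exist. For each node $\tau$ of kind (iii) and each $j$, record the
least $k$ from which the averages in $(**)$ stay within $2^{-j}$ of their limit.
This defines a Borel function $m_w:Z_w\to\omega^\omega$.

\begin{theorem}\label{rank}
If $g\in\omega^\omega$ and $C=\{x\in Z_w:m_w(x)\leq g\}$ is nonempty, then
$\rk(C)\geq\alpha$.
\end{theorem}

\begin{proof}
All the limits $(**)$ are uniform on $C$. We show by induction on $A_\alpha$ that
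$(a_i,F_i\rest C)\in D(e_i)$ whenever $e_i$ is the label at position $i$.

This is clear for terminal lists and in case (i). In case (ii) it follows from
$$D(s^\frown j,\beta)+D(s,\beta,j+1)\subseteq D(s,\beta,j).$$
Consider case (iii). A label other than the first is carried unchanged to every
$\tau_n$. Its cone is closed and convex, so it contains the limit.

Let $(s,\beta)$ be the first label, and fix $l$. For $n\geq l$ the pair coming
from $\tau_n$ lies in $D(s,\beta[n],0)\subseteq D(s,\beta[l],0)$. Almost all
$w_k$ are supported above $l$, so the limit lies in $D(s,\beta[l],0)$. As $l$ was
arbitrary, it lies in $D(s,\beta)$.

At the root we obtain $(1,F)\in D(\emptyset,\alpha)$ with $F\leq\frac13$. Now
apply \ref{cones}.
\end{proof}

\section{Measures from preservation properties}

To use \ref{rank} we need one matrix along which all the limits $(**)$ exist on
a positive set. We will get it from a generic filter of matrices.

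Let $W$ be the set of averaging matrices. Put $w'\leq w$ if
$$\forall j\ \forall^\infty k\quad w'_k\in\conv\{w_i:i\geq j\}.$$
This relation is reflexive and transitive, and the matrix product satisfies
$vw\leq w$. For a bounded sequence $z$ let $\osc(z)=\limsup z-\liminf z$. If
$w'\leq w$, then $\osc(w'z)\leq\osc(wz)$, and when $w$ sums $z$, so does $w'$,
with the same limit. Hence, by induction, $c^{w'}_\tau$ extends $c^w_\tau$ for
every $\tau$.

\begin{lemma}\label{W}
\
\begin{enumerate}
\item $W$ is $\sigma$-closed.
\item For every measure $\mu$ on $2^\omega$ there is $w\in W$ with $\mu(S_w)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w^0\geq w^1\geq\cdots$. Let $w_k$ be a row of $w^k$ so late that it is
supported above $k$ and lies in $\conv\{w^l_i:i\geq k\}$ for every $l\leq k$.
Then $w$ is a lower bound.

(2) This is the standard weak form of Koml\'os' theorem. The coordinate functions
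have a weakly convergent subsequence in $L^2(\mu)$. By Mazur's theorem, suitable
rational convex combinations of its tails converge in norm. A subsequence of
these converges almost everywhere.
\end{proof}

\begin{lemma}\label{onew}
Let $\I$ be tame, and suppose that $P_\I$ forces every element of $2^\omega$ to
be summed by a matrix from $\V$. Suppose that the construction of section 2 is
carried out on a positive compact set $X_0$ homeomorphic to a closed subset of
$2^\omega$. Then, for each $\alpha$, there is $w\in W$ with $Z_w\notin\I$.
\end{lemma}

\begin{proof}
Throughout the proof $W$ means $W^\V$. Let $G$ be $W$-generic over $\V$. Let
$H\ni X_0$ be $P_\I$-generic over $\V[G]$, with generic point $x$. By the product
lemma, $G$ is $W$-generic over $\V[H]$. We make two observations in $\V[G][H]$.

\medskip
(a) \emph{Every countable subset of $G$ has a lower bound in $G$.}

Since $P_\I$ is proper in $\V[G]$, such a set is contained in a subset of $G$
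that belongs to $\V[G]$ and is countable there. The latter has a lower bound in
$G$ because $W$ is $\sigma$-closed.

\medskip
(b) \emph{Every bounded real sequence $z\in\V[H]$ is summed by a member of $G$.}

Take any $w\in W$, and put $l=\liminf wz$ and $\delta=\frac12\osc(wz)$. Define
$e\in2^\omega$ by letting $e(k)=1$ exactly when $(wz)(k)\geq l+\delta$. All limit
points of $wz-\delta e$ lie in $[l,l+\delta]$. Some $v\in W$ sums $e$, and then
$\osc(vwz)\leq\delta$. Repeating this, we see that for each $j$ the set
$$\{w\in W:\osc(wz)<2^{-j}\}$$
is dense. It belongs to $\V[H]$, so it meets $G$. Now use (a).

\medskip
We show by induction on $\tau\in A_\alpha$ that $c^w_\tau(x)$ is defined for some
$w\in G$. Only case (iii) needs an argument. By the induction hypothesis and (a),
there is one $w\in G$ for which all $c^w_{\tau_n}(x)$ are defined. The sequence
$\langle c^{w,n}_\tau(x):n\in\omega\rangle$ is computed from $w$ and $x$, so it
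belongs to $\V[H]$. Apply (b) to its finitely many coordinates to get $w'\leq w$
in $G$ summing it. Then $c^{w'}_\tau(x)$ is defined.

At the root this gives $x\in Z_w$ for some $w\in\V$. The set $Z_w$ is Borel and
coded in $\V$, so it is positive by \ref{zap}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Each type provides a Borel family of members of $\I$ such
that every measure on $B$ gives positive mass to one of them. For (D) this holds
because measures on $\omega^\omega$ are tight. For (N) it is Fubini's theorem,
and for (S) it is \ref{W}(2).

\medskip
$(2)\Leftrightarrow(3)$. If $f$ witnesses that $B$ has type (D), then $B$ forces
that $f(\dot x)$ is bounded by no $g\in\V$. Conversely, suppose that some
condition adds an unbounded real. By \ref{zap}(2), some $B$ forces this real to
be $f(\dot x)$ for a Borel $f$. Each set $\{x\in B:f(x)\leq g\}$ then lies in
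$\I$, since otherwise it would force a bound. The same argument applies to (S).

For (N), note that $2^\omega\cap\V$ is invariant under finite changes. By the
zero-one law, it is null exactly when it misses a closed set of positive measure.
If $R$ witnesses type (N), then $B$ forces that $R_{\dot x}$ has positive measure
and misses $\V$. Conversely, use \ref{zap}(2) to write such a closed set as
$f(\dot x)$ below some $B$. Shrink $B$ so that $\lambda(f(x))>0$ on $B$, and take
$R=\{(x,y):x\in B,\ y\in f(x)\}$.

\medskip
$(2)\Rightarrow(1)$. Assume (2), and hence (3). Suppose that $B$ and $R$ form a
counterexample to (1).

The set $B$ is a continuous one-to-one image of a closed subset of
$\omega^\omega$. The inverse map $f$ is Borel, and $B$ does not have type (D). So
for some $g$ the set $X_0=\{x\in B:f(x)\leq g\}$ is positive. It is compact and
zero-dimensional, and we identify it with a closed subset of $2^\omega$.

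We first arrange $(*)$ on $X_0$. Write $R\cap(X_0\times Y)$ as the projection of
a closed set $F\subseteq X_0\times Y\times\omega^\omega$. Consider the nonempty
compact subsets of $F$ on which the $Y$-coordinate is constant. Let $\mathcal K$
consist of the finite unions of their projections to $X_0$. Then $\mathcal K$ is
an analytic family of compact members of $\I$.

Every measure $\mu$ on $X_0$ gives positive mass to some $R^y$. By the
Jankov--von Neumann theorem, $\mu\rest R^y$ lifts to the corresponding section of
$F$, and the lifted measure is tight. So $\mu(K)>0$ for some $K\in\mathcal K$.

In fact $\sup_{K\in\mathcal K}\mu(K)=1$. Otherwise take an increasing sequence
$K_n\in\mathcal K$ approaching the supremum. Apply the previous paragraph to the
normalized restriction of $\mu$ to $X_0\setminus\bigcup_nK_n$. The resulting $K$
makes $\mu(K\cup K_n)$ exceed the supremum for large $n$.

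Choose a continuous map $y\mapsto K_y$ from $\omega^\omega$ onto $\mathcal K$.
Now $(*)$ holds, and we use the notation of section 2.

Suppose that $\rk(C)=\infty$ for some positive compact $C\subseteq X_0$. Take
$\nu$ from \ref{branch}, and a Borel map $h:2^\omega\to\omega^\omega$ sending
$\lambda$ to $\nu$. The set $\{(x,t):x\in C\cap K_{h(t)}\}$ shows that $C$ has
type (N), contrary to (2).

Thus $T(C)$ is well-founded for all positive compact $C\subseteq X_0$. These sets
form an analytic family. By \ref{bound} there is $\alpha<\omega_1$ such that
$\rk(C)<\alpha$ for all of them.

Carry out the construction of section 2 for this $\alpha$. By \ref{onew}, some
$Z_w$ is positive. It does not have type (D), so for some $g$ the set
$C=\{x\in Z_w:m_w(x)\leq g\}$ is positive. Then $\overline C$ is a positive
compact set. But $\rk(\overline C)=\rk(C)\geq\alpha$ by \ref{rank}, contradicting
the choice of $\alpha$.
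\end{proof}

\section{Cardinals $\cov(\I)$ and $\unif(\I)$}

We now return to ideals generated by closed sets. A family of closed sets is
\emph{hereditary} if it contains all closed subsets of its members.

\begin{lemma}\label{closed}
Let $\I$ be an ideal on $2^\omega$ generated by a Borel hereditary family
$\mathcal F$ of closed sets.
\begin{enumerate}
\item $\I$ is tame.
\item If some measure vanishes on $\I$, then $\cov(\E)\leq\cov(\I)$ and
$\unif(\I)\leq\unif(\E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A closed set $C$ is positive exactly when it has a nonempty closed subset
$C'$ such that no nonempty $C'\cap[s]$ belongs to $\mathcal F$. One direction is
the Baire category theorem. For the other, remove from $C$ all $[s]$ with
$C\cap[s]\in\I$. This condition is analytic.

A $\sigma$-closed extension has the same Borel sets and the same countable
sequences from $\mathcal F$. So $P_\I$ is still the quotient by an ideal
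generated by closed sets, and \ref{zap}(3) applies there.

(2) Let $\mu$ vanish on $\I$. View $2^\omega$ as the middle-thirds set, and
compose the binary value map $2^\omega\to[0,1]$ with the quantile function of
$\mu$. The resulting map $h:2^\omega\to2^\omega$ sends $\lambda$ to $\mu$ and has
countably many discontinuities. For $K\in\mathcal F$, the closure of the null set
$h^{-1}(K)$ adds only points of discontinuity. Hence $h^{-1}(A)\in\E$ for all
$A\in\I$, which gives both inequalities.
\end{proof}

\begin{theorem}\label{dich}
Let $\I$ be an ideal on $2^\omega$ generated by a Borel hereditary family of
closed sets. Either some measure vanishes on $\I$, and so
$$\cov(\E)\leq\cov(\I)\quad\text{and}\quad\unif(\I)\leq\unif(\E),$$
or there is a positive set $B$ satisfying one of the following:
\begin{enumerate}
\item $\cov(\I\rest B)\leq\mathfrak d$ and $\unif(\I\rest B)\geq\mathfrak b$,
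\item $\cov(\I\rest B)\leq\unif(\N)$ and $\unif(\I\rest B)\geq\cov(\N)$,
\item $\cov(\I\rest B)\leq\cov(\Su)\leq\mathfrak r$ and
$\unif(\I\rest B)\geq\unif(\Su)\geq\mathfrak s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that no measure vanishes on $\I$. Then \ref{main}(1) fails for the
membership relation of the generating family. So some positive $B$ has one of the
three types. Types (D) and (S) give (1) and (3) by taking preimages.

Suppose that $R$ witnesses type (N). Close each $R_x$ under finite changes. The
horizontal sections stay in $\I$, and now $\lambda(R_x)=1$ for all $x\in B$. If
$Y\notin\N$, then $B\subseteq\bigcup_{y\in Y}R^y$. If $A\subseteq B$ has size
less than $\cov(\N)$, pick $y\in\bigcap_{x\in A}R_x$. Then $A\subseteq R^y\in\I$.
\end{proof}

The alternatives can overlap. The proof in \cite{BS} that a null set is covered
by $\mathfrak d$ closed null sets shows that a comeager Borel null set has type
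(D) for $\E$.

The next result concerns covers by arbitrary Borel sets.

\begin{theorem}\label{pres}
Let $R\subseteq2^\omega\times2^\omega$ be Borel. Then one of the following holds.
\begin{enumerate}
\item Some measure vanishes on every $R^y$. In particular, fewer than $\cov(\N)$
of these sets cannot cover $2^\omega$.
\item For every tame ideal $\I$ satisfying \ref{main}(3), $P_\I$ forces that
$2^\omega=\bigcup_{y\in\V}R^y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (2) fails for $\I$. By \ref{zap} there are a positive $B$ and a
Borel $f:B\to2^\omega$ with $f^{-1}(R^y)\in\I$ for all $y$. By \ref{main}, some
measure on $B$ vanishes on all these preimages. Its image under $f$ witnesses
(1).
\end{proof}

We also get a way of producing measures from purely combinatorial properties of
a forcing.

\begin{theorem}
Let $\I$ be a tame ideal generated by the sections of a Borel set. If $P_\I$ has
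the Sacks property and adds no splitting real, then $\I$ is polar.
\end{theorem}

\begin{proof}
The Sacks property implies that the forcing is $\omega^\omega$-bounding and that
every new null set is contained in an old one \cite{BJ}. So $2^\omega\cap\V$ does
not become null. A real which is not splitting is summed by an old matrix that
selects a subsequence. Thus \ref{main}(3) holds.
\end{proof}

These results have two limitations. The upper bounds in \ref{dich} hold on some
positive set. They bound $\cov(\I)$ itself when $\cov(\I\rest B)$ does not depend
on $B$, but we have not proved a global bound in general. Also, \ref{pres}
concerns only tame ideals. In particular, we do not know whether ZFC proves that
$\max\{\mathfrak d,\unif(\N),\cov(\Su)\}$ sections of $R$ cover $2^\omega$
whenever \ref{pres}(1) fails.

\section{Consistency results}

We show that $\cov(\Su)$ can lie below $\cov(\N)$, so that \ref{dich} separates
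two ranges of values. We then show that it can lie above all of Cicho\'n's
diagram, and that type (S) is needed in \ref{main}.

\begin{theorem}
It is consistent that $\max\{\mathfrak d,\unif(\N),\cov(\Su)\}<\cov(\N)$.
\end{theorem}

\begin{proof}
Add $\aleph_2$ random reals to a model of CH with the measure algebra. In this
model $\mathfrak d=\unif(\N)=\aleph_1$ and $\cov(\N)=\aleph_2$ \cite{BJ}. The
distribution of a name $\dot z$ for an element of $2^\omega$ is a measure in
$\V$. By \ref{W}(2), some $w\in\V$ is forced to sum $\dot z$. So
$\cov(\Su)=\aleph_1$.
\end{proof}

That the Sacks property alone does not produce measures can also be seen from
earlier work. The forcing attached to the graph $G_0$ has the Sacks property
\cite{GG}, while $G_0$ has a measurable $3$-coloring for every measure \cite{Mi}.
The following variant of Silver forcing exhibits an unsummable real directly.

Let $\Gamma$ be the free group on $a,b$. For $t\in\Gamma^n$ and $m\geq1$ put
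$$\pi(t)=t(n-1)\cdots t(0),\qquad
H(t,m)=\{a^j\pi(t)^{-1},\ b^j\pi(t)^{-1}:j<m\}.$$
Let $Q$ be the set of sequences $p=\langle p(n):n\in\omega\rangle$ of nonempty
finite subsets of $\Gamma$ with the following property:
\begin{quote}
for all $t\in\Gamma^{<\omega}$ and $m\geq1$ there is $t'\supseteq t$ such that
$t'(i)\in p(i)$ for $|t|\leq i<|t'|$, and $H(t',m)\subseteq p(|t'|)$.
\end{quote}
Order $Q$ by coordinatewise inclusion. Meeting the countably many requirements
one at a time shows that $Q\neq\emptyset$.

Changing finitely many coordinates of a condition to other nonempty finite sets
gives a condition, since $t$ can first be extended past the changes. For
$t\in\Gamma^n$, let $p^t$ be the result of replacing $p(i)$ by $\{t(i)\}$ for
$i<n$. Write $[p]=\prod_np(n)$, and let $\dot x\in\Gamma^\omega$ be the generic
sequence.

\begin{lemma}\label{sacks}
$Q$ is proper and has the Sacks property.
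\end{lemma}

\begin{proof}
Fix an enumeration $\langle(t_k,m_k):k\in\omega\rangle$ of all requirements, with
$|t_k|\leq k$. Let $p\in Q$ and dense open sets $O_k$ be given. We construct
$p=p_0\geq p_1\geq\cdots$ and $0=n_0<n_1<\cdots$ with
$p_{k+1}\rest n_k=p_k\rest n_k$.

At stage $k$, go through the finitely many $t\in\prod_{i<n_k}p_k(i)$, shrinking
only the coordinates from $n_k$ on. This gives $r\leq p_k$ with $r^t\in O_k$ for
all such $t$. Extend $t_k$ through $r$ to a sequence $t'$ with $|t'|\geq n_k$ and
$H(t',m_k)\subseteq r(|t'|)$. Obtain $p_{k+1}$ from $r$ by putting $\{t'(i)\}$ at
the coordinates $n_k\leq i<|t'|$, and $H(t',m_k)$ at the coordinate $|t'|$. Let
$n_{k+1}=|t'|+1$.

The limit $q$ of the $p_k$ meets every requirement, so $q\in Q$. For each $k$,
the conditions $q^t$ with $t\in\prod_{i<n_k}q(i)$ belong to $O_k$ and are
predense below $q$. There are at most $\prod_{j<k}2m_j$ of them. This bound
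depends neither on $p$ nor on the sets $O_k$, which gives the Sacks property.

For properness, let the $O_k$ list the dense open sets of a countable elementary
submodel containing $p$, and perform each stage inside the model. Then $q$ is
generic for it.
\end{proof}

Let $\varphi(\gamma)=0$ if the reduced word $\gamma$ ends with $a$ or $a^{-1}$,
and $\varphi(\gamma)=1$ otherwise. This is the coloring behind the usual
paradoxical decomposition of $\Gamma$. Each coset $\gamma\langle a\rangle$ has at
most one element of color $1$, and each coset $\gamma\langle b\rangle$ has at
most one element of color $0$. Put $\dot z(n)=\varphi(\pi(\dot x\rest n))$.

\begin{lemma}\label{unsum}
$Q$ forces that no averaging matrix from $\V$ sums $\dot z$.
\end{lemma}

\begin{proof}
Fix $p\in Q$, $w\in W$ and $k_0\in\omega$. Find $n$ and $t\in\prod_{i<n}p(i)$
with $H(t,3)\subseteq p(n)$. Choose $k\geq k_0$ and $N$ such that $w_k$ is
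supported in $(n,N)$. Fix $u\in\prod_{n<i<N}p(i)$, and for $j<3$ let
$$t_j=t^\frown\langle a^j\pi(t)^{-1}\rangle^\frown u.$$
For $n<i<N$ we have $\pi(t_j\rest i)=\gamma_ia^j$, where $\gamma_i$ does not
depend on $j$. Therefore
$$\sum_{j<3}\sum_iw_k(i)\,\varphi(\pi(t_j\rest i))\leq1.$$
So for some $j$ the condition $p^{t_j}\leq p$ forces $(w\dot z)(k)\leq\frac13$.
Using $b$ in place of $a$, we get a condition below $p$ forcing
$(w\dot z)(k)\geq\frac23$. By density, both inequalities hold for infinitely many
$k$.
\end{proof}

\begin{theorem}
There is a tame ideal which has a set of type {\rm(S)}, but no set of type
{\rm(D)} or {\rm(N)}.
\end{theorem}

\begin{proof}
Let $\I$ be generated by the Borel sets $B\subseteq\Gamma^\omega$ such that
$\Vdash_Q\dot x\notin B$. For closed $C$, the conditions $p^t$ show that
$p\Vdash\dot x\in C$ exactly when $[p]\subseteq C$. So the positive compact sets
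form an analytic family.

It also follows that $q\Vdash\dot x\in[p]$ exactly when $q\leq p$. Hence the map
sending $B$ to the Boolean value of ``$\dot x\in B$'' is a dense embedding of
$P_\I$ into the completion of $Q$. A $\sigma$-closed extension does not change
$Q$, so $\I$ is tame by \ref{sacks} applied in that extension.

The equivalence of (2) and (3) in \ref{main} was proved for each type separately.
The Sacks property excludes (D) and (N), and \ref{unsum} gives (S).
\end{proof}

\begin{theorem}
It is consistent that $\cof(\N)<\cov(\Su)$.
\end{theorem}

\begin{proof}
Over a model of CH, iterate $Q$ with countable support for $\omega_2$ steps. The
iteration is proper, has the $\aleph_2$-chain condition, and has the Sacks
property \cite[Chapter 6]{BJ}. So $\cof(\N)=\aleph_1$ in the extension. Any
$\aleph_1$ averaging matrices belong to an intermediate model. By \ref{unsum},
none of them sums the real added at the next step. Thus $\cov(\Su)=\aleph_2$.
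\end{proof}

\end{document}
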